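# Invariance of sufficiently divisible plurigenera for smooth families of surfaces in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egbert and Hacon proved that the sufficiently divisible log plurigenera of a log smooth klt family of surfaces over a discrete valuation ring are invariant, except possibly when the Iitaka fibration has fibres of genus one. We remove this exception. In particular, all sufficiently divisible plurigenera are constant in every smooth proper family of surfaces. We also allow boundary coefficients equal to 1, singular boundary curves, and any connected Noetherian base. The main step is to show that the elliptic or quasi-elliptic fibration of a minimal surface of Kodaira dimension one extends to every deformation, even when it has wild fibres.

## 1. Introduction

### Previous results

Over the complex numbers, plurigenera are constant in smooth projective families [Siu], and so are log plurigenera in log smooth families [HMX]. Now let $R$ be a discrete valuation ring (DVR) with fraction field $K$ and residue field $k$ of characteristic $p>0$. Individual plurigenera of a smooth family of surfaces over $R$ can jump [KU, Suh]. The natural question is whether

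$$h^0(X_K,m(K_{X_K}+B_K))=h^0(X_k,m(K_{X_k}+B_k))\quad\text{for all sufficiently divisible } m. \tag{$*$}$$

The best results I know of are the following.

* Katsura and Ueno [KU] proved that the Kodaira dimension is invariant in smooth families of surfaces.
* Egbert and Hacon [EH] proved $(*)$ for projective log smooth klt surface pairs, **provided** that $\kappa(K_{X_k}+B_k)\neq1$ or that $B_k$ is big over the base of the Iitaka fibration.
* Bernasconi, Brivio and Stigant [BBS] extended this, for $p>5$, to certain singular klt families, with the same proviso.
* Brivio [B2] proved $(*)$ in any dimension when $K_{X_k}+B_k$ is semiample and its contraction $f$ satisfies $R^1f_*\mathcal O=0$. This also excludes genus one fibrations.
* In the excluded case, Brivio [B1] found counterexamples to $(*)$ with $X$ smooth and $B\ne0$. The components of his boundary have non-reduced special fibres, so these families are not log smooth. A counterexample with $B=0$ was claimed in an earlier version of [B1] and then withdrawn, leaving that case open. For smooth families of threefolds, $(*)$ fails with $B=0$ [B2].
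* Partsch [Pa] proved that the fibration of an elliptic *fibre bundle* of Kodaira dimension one extends to every deformation.

### New results

**Definition.** An *admissible pair* $(X,B)$ over a Noetherian scheme $S$ consists of:

* a smooth proper morphism $\pi:X\to S$, from a scheme or an algebraic space, with geometrically connected fibres of dimension 2;
* a finite sum $B=\sum b_iB_i$, where $b_i\in\mathbb Q_{>0}$ and each $B_i$ is a relative effective Cartier divisor with geometrically integral fibres, such that all coefficients of $B_s$ are at most 1 for every $s\in S$.

We allow $B=0$. Nothing is assumed about the singularities of $B_s$.

**Theorem A.** *Let $(X,B)$ be an admissible pair over a connected Noetherian scheme $S$, and put $L=K_{X/S}+B$. There is an integer $m_0>0$ with the following properties.*

1. *For every positive multiple $m$ of $m_0$, the number $h^0(X_s,mL_s)$ is independent of $s\in S$.*
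2. *If $S$ is reduced, then for these $m$ the sheaf $\pi_*\mathcal O_X(mL)$ is locally free and commutes with base change, and $\bigoplus_{j\ge0}\pi_*\mathcal O_X(jm_0L)$ is generated in degree one.*

*The same holds for every proper log smooth family of surface pairs over $S$ with rational coefficients in $[0,1]$.*

Thus the theorem of Egbert and Hacon holds without its proviso and without the klt hypothesis. The case of Kodaira dimension one is new even for $B=0$ over a DVR. Theorem A concerns smooth $X$, so it does not contain the results of [BBS] on singular surfaces.

For a fibration $f_0:X_0\to C_0$ of a smooth projective surface, write the fibre over a closed point $c$ as $F_c=m_cE_c$, where the *multiplicity* $m_c$ is the greatest common divisor of its coefficients. If $f_0$ is a relatively minimal genus one fibration (elliptic or quasi-elliptic), then $K_{X_0}\equiv\delta F$ for some $\delta\in\mathbb Q$, where $F$ is the class of a fibre. We have $\kappa(X_0)=1$ exactly when $\delta>0$.

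**Theorem B.** *Let $A$ be a complete Noetherian local ring, for example an Artinian one, with algebraically closed residue field $k$. Let $X$ be a smooth proper algebraic space over $A$ whose closed fibre is a surface with a relatively minimal genus one fibration $f_0:X_0\to C_0$. Let $\Sigma\subset C_0(k)$ be a finite set such that, for each $c\in\Sigma$, the divisor $E_c$ lifts to a relative effective Cartier divisor on $X$. Assume that*

$$\delta+\sum_{c\in\Sigma}\frac1{m_c}>0. \tag{1}$$

*Then $f_0$ extends to a flat morphism $f:X\to C$, where $C$ is a smooth projective curve over $A$ lifting $C_0$. In particular, taking $\Sigma=\emptyset$, the fibration always extends if $\kappa(X_0)=1$.*

Without a boundary we can say which multiples work in the new case. Write $P_m=h^0(mK)$.

**Corollary C.** *Let $X$ be a smooth proper family of geometrically connected surfaces over a DVR, with $\kappa(X_k)=1$. Consider the genus one fibration on the minimal model of $X_{\bar k}$. Let $\delta$ be as above, $\gamma$ the genus of the base, and $\mu$ the least common multiple of the multiplicities. Then*

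$$P_m(X_K)=P_m(X_k)=m\delta+1-\gamma$$

*for every positive multiple $m$ of $\mu$ with $m\delta>2\gamma-2$. If $\chi(\mathcal O_{X_k})\ge0$, this inequality holds for all $m\geq2$.*

Section 7 shows that the divisibility by $\mu$ and the strict inequality in (1) cannot be dropped.

### Method

A direct attempt to deform $f_0$ meets obstructions coming from the torsion of $R^1f_{0*}\mathcal O_{X_0}$ at wild fibres. We instead deform a moduli space $M_0$ of stable sheaves supported on the fibres. This space is a smooth projective surface, including over the wild fibres. The obstruction to deforming it flatly is an everywhere regular section of a line bundle on $M_0$, and (1) forces this section to vanish. We then recover the fibration from the support of the universal sheaf.

The surface $M_0$ and the tangent space argument for its smoothness come from Bridgeland's work on complex elliptic surfaces [Br]. The obstruction section is analogous to the Poisson structure that a deformation induces on a Fourier–Mukai partner [To]. Lemma 3.3 adapts Atiyah's construction of bundles by iterated extensions [At]. The reduction to the nef case in Section 5 follows [EH], which draws on [HMX].

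## 2. Standard facts

A *surface* is a smooth connected projective surface over an algebraically closed field. A *fibration* is a morphism $f$ from a surface onto a smooth projective curve with $f_*\mathcal O=\mathcal O$.

A smooth proper two-dimensional algebraic space over an algebraically closed field is projective, and a nilpotent thickening of a scheme is a scheme. Semicontinuity, cohomology and base change, and Grothendieck's existence theorem hold for proper algebraic spaces [Kn, St]. We also use the following results.

**(F1) Fibrations.** The general fibre of a fibration is integral [Ba, Corollary 7.3]. By Zariski's lemma, a $\mathbb Q$-divisor $D$ supported in fibres has $D^2\le0$, with equality exactly when $D$ is a rational combination of the $E_c$. The multiplicities $m_c$ are unchanged by blowing up points, so they are birational invariants over the base curve.

For a relatively minimal genus one fibration over a curve of genus $\gamma$, the canonical bundle formula [BM, Theorem 2] gives

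$$K_{X_0}\sim f_0^*D+\sum_c a_cE_c,\qquad a_c\in\mathbb Z_{\geq 0},\qquad \deg D\ge2\gamma-2+\chi(\mathcal O_{X_0}).$$

**(F2) Abundance.** Let $Y$ be a surface and $\Delta$ a $\mathbb Q$-divisor with coefficients in $[0,1]$. Suppose $K_Y+\Delta$ is pseudo-effective, with Zariski decomposition $P+N$. Then $P$ is semiample. The pair need not be log canonical. This is Fujita's theorem [Ft]; see also [Fn] in characteristic zero and [Ta] in characteristic $p$. As for any Zariski decomposition, $H^0(mP)=H^0(m(P+N))$ when $m>0$ and $mP$, $mN$ are integral.

**(F3) Local vanishing** [Ko, Theorem 10.4]. Let $\varphi:Y\to Z$ be a birational morphism from a surface to a normal projective variety. Let $D$ be an integral divisor with $D\equiv_\varphi K_Y+\Delta+N$, where $N$ is a $\varphi$-nef $\mathbb Q$-divisor and $\Delta$ is exceptional with coefficients in $[0,1)$. Then $R^1\varphi_*\mathcal O_Y(D)=0$.

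**(F4) Blowing down in families** ([KU, §9], using [Ar1, §6]). Let $X$ be a smooth proper family of surfaces over a DVR with algebraically closed residue field, and let $G_0$ be a $(-1)$-curve in the special fibre. After an extension of the DVR, $G_0$ lifts to a relative effective Cartier divisor $G$, and there is a morphism $\sigma:X\to Y$ to a smooth proper algebraic space over the DVR which contracts $G$ to a section and is an isomorphism elsewhere. On each geometric fibre, $\sigma$ is the blow-down of a $(-1)$-curve.

**Lemma 2.1.** *If $g:Y\to C_0$ is a fibration, the morphism $\iota_g:C_0\to\operatorname{Hilb}(Y)$, $c\mapsto g^{-1}(c)$, is a closed immersion.*

*Proof.* Suppose $a,b:T\to C_0$ define the same subscheme $Z\subset Y\times T$. Then $a$ and $b$ agree after composition with the faithfully flat map $Z\to T$, so $a=b$. Thus $\iota_g$ is a proper monomorphism. ∎

## 3. Sheaves on the fibres

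In this section and the next, $f_0:X_0\to C_0$ is a relatively minimal genus one fibration over $k$, and $\omega=\omega_{X_0}$. Until the end of Section 4, $A$ is an Artinian local ring with residue field $k$, and $X$ is a smooth proper lifting of $X_0$ to $A$.

### Stable sheaves and their moduli

Call a coherent sheaf $\mathcal F$ on $X_0$ *stable* if

$$\dim\operatorname{Supp}\mathcal F\le1,\qquad\chi(\mathcal F)=1,\qquad\chi(\mathcal G)\le0\ \text{ for every subsheaf }\mathcal G\subsetneq\mathcal F.$$

Such a sheaf is either the skyscraper sheaf $k(z)$ of a point or pure of dimension one. For pure one-dimensional sheaves with $\chi=1$, this condition is equivalent to Gieseker stability, and also to Gieseker semistability, for any polarization.

**Lemma 3.1.**

1. *Every nonzero quotient of a stable sheaf has $\chi\ge1$. A nonzero map between stable sheaves is surjective, and it is an isomorphism if their Hilbert polynomials agree. In particular, the endomorphisms of a stable sheaf are scalars.*
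2. *Tensoring with a line bundle of degree zero on every curve in the support preserves stability and the Hilbert polynomial.*

*Proof.* The first assertion follows from additivity of $\chi$. The image of a nonzero map between stable sheaves therefore has $\chi\geq1$, so it is the whole target. The rest of (1) follows. For (2), Riemann–Roch shows that such a twist preserves the Hilbert polynomial of every subsheaf. ∎

Let $\operatorname{Mod}(X/A)$ be the functor sending an $A$-scheme $T$ to the set of $T$-flat finitely presented sheaves on $X_T$ with stable one-dimensional geometric fibres, modulo twisting by $\operatorname{Pic}(T)$. It is represented by a scheme locally of finite type over $A$ with a universal sheaf, and its formation commutes with base change.

Indeed, these sheaves form an open substack of the algebraic stack of coherent sheaves [St, chapter "Quot and Hilbert Spaces"]. Their automorphisms are scalars, which act with weight $\chi=1$ on $\det R\Gamma$. Trivializing this determinant removes all automorphisms and gives an algebraic space representing the functor. Its closed fibre $\operatorname{Mod}(X_0/k)$ is the disjoint union, over Hilbert polynomials, of the usual fine moduli schemes. These are projective by [La, Theorem 4.1], since stability and semistability agree; see also [HL, §4.6]. As $A$ is Artinian, $\operatorname{Mod}(X/A)$ is a scheme.

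A flat family $\mathcal F$ of pure one-dimensional sheaves on $X_T$ locally has a resolution

$$0\to\mathcal O^r\xrightarrow{\ \psi\ }\mathcal O^r\to\mathcal F\to0$$

which stays exact on fibres. The Fitting ideal $(\det\psi)$ defines a relative effective Cartier divisor $\operatorname{Div}(\mathcal F)\subset X_T$. Its formation commutes with base change, and its ideal annihilates $\mathcal F$. Over a field, $\operatorname{Div}(\mathcal F)$ is the one-dimensional cycle of $\mathcal F$.

**Proposition 3.2.** *There is a connected component $M_0$ of $\operatorname{Mod}(X_0/k)$, with universal sheaf $\mathcal U_0$, having the following properties.*

1. *$M_0$ is a smooth projective surface with a fibration $g:M_0\to C_0$. The fibre of $g$ over $c$ has multiplicity $m_c$.*
2. *$\operatorname{Div}(\mathcal U_0)=X_0\times_{C_0}M_0$.*
3. *There is a line bundle $\mathrm{Ob}$ on $M_0$ such that, functorially in morphisms $a:T_0\to M_0$ with $T_0$ affine,*
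$$\operatorname{Ext}^2_{X_0\times T_0}(a^*\mathcal U_0,a^*\mathcal U_0)=H^0(T_0,a^*\mathrm{Ob}).$$
4. *$\mathrm{Ob}\equiv-\delta F'$, where $F'$ is the class of a fibre of $g$.*

*Proof.* Let $X^\circ\subset X_0$ be the dense open set of points that lie on an integral fibre and at which $f_0$ is smooth. For $z\in X^\circ$, the sheaf $\mathcal O_{F_{f_0(z)}}(z)$ is stable. These sheaves form a family, defined by the diagonal divisor in $X_0\times_{C_0}X^\circ$. We obtain a morphism $j:X^\circ\to\operatorname{Mod}(X_0/k)$.

Each of these sheaves has $h^0=1$ and $h^1=0$, so $z$ is recovered, also in families, as the zero scheme of a generating section. Hence $j$ is a monomorphism. Let $M_0$ be the closure of its image, with reduced structure. It is integral, projective and two-dimensional, and $j:X^\circ\to M_0$ is birational.

The divisor $\operatorname{Div}(\mathcal U_0)$ defines a morphism $M_0\to\operatorname{Hilb}(X_0)$ whose composition with $j$ is $\iota_{f_0}\circ f_0$. By Lemma 2.1 and the reducedness of $M_0$, it factors through a morphism $g:M_0\to C_0$. This proves (2).

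Let $u\in M_0$ be a closed point, corresponding to a sheaf $\mathcal F$. Its cycle is a fibre, so Riemann–Roch gives $\chi(\mathcal F,\mathcal F)=-F^2=0$. The bundle $\omega$ has degree zero on all vertical curves. Lemma 3.1 and Serre duality therefore give

$$\dim\operatorname{Hom}(\mathcal F,\mathcal F)=1,\qquad\dim\operatorname{Ext}^2(\mathcal F,\mathcal F)=\dim\operatorname{Hom}(\mathcal F,\mathcal F\otimes\omega)\le1.$$

Thus the tangent space $\operatorname{Ext}^1(\mathcal F,\mathcal F)$ of $\operatorname{Mod}(X_0/k)$ at $u$ has dimension at most 2. The local ring has dimension at least 2, so it is regular of dimension 2. Hence $M_0$ is a smooth connected component. It is birational to $X_0$ over $C_0$, so (1) follows from (F1).

We have also shown that the groups $\operatorname{Ext}^i(\mathcal F,\mathcal F)$ have dimensions $1,2,1$ at every closed point of $M_0$. Let $q:X_0\times M_0\to M_0$ be the projection. Since $M_0$ is reduced, the perfect complex $Rq_*R\mathcal Hom(\mathcal U_0,\mathcal U_0)$ has locally free cohomology sheaves, whose formation commutes with arbitrary base change. Define $\mathrm{Ob}$ to be its second cohomology sheaf. This gives (3).

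For (4), we omit pullbacks to $X_0\times M_0$ from the notation. Relative Serre duality gives

$$\mathcal N:=\mathrm{Ob}^{-1}\cong q_*\mathcal Hom(\mathcal U_0,\mathcal U_0\otimes\omega),$$

compatibly with base change. The evaluation map $\mathcal U_0\otimes\mathcal N\to\mathcal U_0\otimes\omega$ is nonzero on each closed fibre of $q$, so it is an isomorphism there by Lemma 3.1. By flatness it is an isomorphism.

Choose $r>0$ with $\omega^{r}\cong f_0^*H$, where $H$ is a line bundle of degree $r\delta$. Iterating the evaluation isomorphism gives

$$\mathcal U_0\otimes\mathcal N^{r}\cong\mathcal U_0\otimes f_0^*H\cong\mathcal U_0\otimes g^*H.$$

The last isomorphism holds because, by (2), $\mathcal U_0$ is a sheaf on $X_0\times_{C_0}M_0$. Apply $q_*\mathcal Hom(\mathcal U_0,-)$ and use $q_*\mathcal End(\mathcal U_0)=\mathcal O_{M_0}$. We get $\mathcal N^r\cong g^*H$, which proves (4). ∎

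### Lifting sheaves along a lifted curve

**Lemma 3.3.** *Suppose $E=E_c$ lifts to a relative effective Cartier divisor $\mathcal E\subset X$. Let $\mathcal F$ be a stable sheaf supported in $E$ whose one-dimensional cycle is $nE$, with $n\ge0$. Then there is a finite flat local $A$-algebra $A'$ such that $\mathcal F$ lifts to an $A'$-flat coherent sheaf on $\mathcal E_{A'}$.*

*Proof.* We begin with three observations.

(a) *If $\emptyset\ne Z\subsetneq E$ is a closed subscheme, then $\chi(\mathcal O_Z)\geq1$.* Write its ideal in $X_0$ as $\mathcal O(-D)\cdot I_W$, with $0\le D\le E$ and $W$ finite. Then

$$\chi(\mathcal O_Z)=-D^2/2+\operatorname{length}W.$$

By Zariski's lemma the first term is positive unless $D=0$ or $D=E$. In those two cases it is zero and $W\neq\emptyset$.

(b) *$\omega_E\cong\mathcal O_E$.* Since $\chi(\mathcal O_E)=0$, (a) shows that every nonzero proper subsheaf of $\mathcal O_E$ has $\chi<0$. The same holds for $\omega_E=\omega(E)|_E$, which has degree zero on each component. As $h^0(\omega_E)=h^1(\mathcal O_E)\ge1$, there is a nonzero map $\mathcal O_E\to\omega_E$. Its image has $\chi\ge0$, with equality only if the map is injective. It also has $\chi\le0$, with equality only if the map is surjective. So the map is an isomorphism.

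(c) *$\mathcal F$ is an $\mathcal O_E$-module.* The natural map $\mathcal F(-E)\to\mathcal F$ is a map of stable sheaves. It is not surjective, by Nakayama's lemma, so it is zero.

We now use induction on $n$. If $n=0$, then $\mathcal F=k(z)$ for some $z\in E$. Choose $t$ in the maximal ideal of $\mathcal O_{\mathcal E,z}$ whose image in $\mathcal O_{E,z}$ is a nonzerodivisor. Then $A'=\mathcal O_{\mathcal E,z}/(t)$ is finite and flat over $A$. The structure sheaf of the resulting section of $\mathcal E_{A'}$ lifts $k(z)$.

Let $n\ge1$. Since $\chi(\mathcal F)=1$, there is a nonzero map $\mathcal O_E\to\mathcal F$. It is injective. Otherwise (a) and stability would give $\mathcal F\cong\mathcal O_Z$ with $Z\subsetneq E$, which is impossible because the cycle of $\mathcal F$ is $nE$. Using (b), we obtain an exact sequence of $\mathcal O_E$-modules

$$0\to\omega_E\to\mathcal F\to\mathcal Q\to0. \tag{2}$$

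A subsheaf of $\mathcal Q$ has the same Euler characteristic as its preimage in $\mathcal F$. So $\mathcal Q$ is stable, with cycle $(n-1)E$. Nonzero quotients of $\mathcal Q$ have $\chi\ge1$, while subsheaves of $\omega_E$ have $\chi\le0$. Hence $H^1(\mathcal Q)=\operatorname{Hom}_E(\mathcal Q,\omega_E)^\vee=0$ and $h^0(\mathcal Q)=1$.

By induction, $\mathcal Q$ has a flat lift $\mathcal Q'$ on some $\mathcal E'=\mathcal E_{A'}$. Cohomology and base change gives $R\Gamma(\mathcal Q')\cong A'$. Duality for the proper flat Gorenstein curve $\mathcal E'/A'$ then gives

$$\operatorname{Ext}^1_{\mathcal E'}(\mathcal Q',\omega_{\mathcal E'/A'}\otimes_{A'}N)\cong N,$$

functorially in finite $A'$-modules $N$. Applying this to $A'\to k$ shows that the restriction map

$$\operatorname{Ext}^1_{\mathcal E'}(\mathcal Q',\omega_{\mathcal E'/A'})\longrightarrow\operatorname{Ext}^1_{\mathcal E'}(\mathcal Q',\omega_E)=\operatorname{Ext}^1_E(\mathcal Q,\omega_E)$$

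is surjective. The equality here uses the flatness of $\mathcal Q'$. So (2) lifts to an extension of $\mathcal Q'$ by $\omega_{\mathcal E'/A'}$. Its middle term is a flat lift of $\mathcal F$. ∎

## 4. Proof of Theorem B

Assume the hypotheses of Theorem B, with $A$ Artinian. Let $M\subset\operatorname{Mod}(X/A)$ be the open and closed subscheme with closed fibre $M_0$, and let $\mathcal U$ be its universal sheaf. The scheme $M$ is proper over $A$.

**Proposition 4.1.** *$M$ is smooth over $A$.*

*Proof.* We use induction on the length of $A$, the case $A=k$ being Proposition 3.2. Choose $0\ne\epsilon\in\mathfrak m_A$ with $\epsilon\mathfrak m_A=0$. A bar denotes reduction modulo $\epsilon$, and a subscript 0 denotes reduction modulo $\mathfrak m_A$. By induction, $\bar M$ is smooth over $\bar A$.

*Step 1: the obstruction is a global section of $\mathrm{Ob}$.* Let $T$ be a flat affine $A$-scheme of finite type, and let $a:\bar T\to\bar M$ be an $\bar A$-morphism. Put $\mathcal F=a^*\bar{\mathcal U}$. The standard obstruction to extending $\mathcal F$ to a $T$-flat sheaf on $X_T$ ([Il, IV.3.1], [Li, §3]) is a class

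$$\theta(T,a)\in\operatorname{Ext}^2_{X_{\bar T}}(\mathcal F,\mathcal F\otimes\epsilon\mathcal O_T)=\operatorname{Ext}^2_{X_0\times T_0}(\mathcal F_0,\mathcal F_0)=H^0(T_0,a_0^*\mathrm{Ob}).$$

Here we used $\epsilon\mathcal O_T\cong\mathcal O_{T_0}$, the flatness of $\mathcal F$, and Proposition 3.2(3). This class is compatible with pullback in $T$. It vanishes exactly when $a$ extends to an $A$-morphism $T\to M$.

Every affine open $\bar V\subset\bar M$ lifts to a smooth affine $A$-scheme $V$. Let $\theta_V\in H^0(V_0,\mathrm{Ob})$ be the class attached to the inclusion $\bar V\to\bar M$. If $a$ factors through $\bar V$, then it extends to $T\to V$, because $V$ is smooth and $T$ is affine. Hence $\theta(T,a)=a_0^*\theta_V$.

Apply this to smooth lifts of affine opens contained in the intersection of two such charts. It shows that the $\theta_V$ agree on overlaps. They therefore glue to a section $\theta\in H^0(M_0,\mathrm{Ob})$, and

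$$\theta(T,a)=a_0^*\theta\quad\text{for all }(T,a). \tag{3}$$

*Step 2: $\theta$ vanishes at every point of $g^{-1}(c)$ for $c\in\Sigma$.* A closed point $u\in g^{-1}(c)$ corresponds to a stable sheaf with cycle $m_cE_c$. By Lemma 3.3 there is a morphism $T=\operatorname{Spec}A'\to M$ with image $u$, where $A'$ is finite and flat over $A$. Its reduction $a$ extends to $T$ by construction, so $\theta(T,a)=0$. By (3), $\theta(u)=0$.

*Step 3: $\theta=0$.* Suppose not, and let $D\geq0$ be the divisor of $\theta$. By Proposition 3.2(4), $D\equiv-\delta F'$. So $D\cdot F'=0$, which means that $D$ is vertical, and $D^2=0$. Write $g^*c=m_cE'_c$, using Proposition 3.2(1). By Zariski's lemma,

$$D=\sum_c n_cE'_c.$$

The $n_c$ are nonnegative integers, because the coefficients of $E'_c$ have greatest common divisor 1. By Step 2, $n_c\ge1$ for $c\in\Sigma$. Therefore

$$-\delta=\sum_c\frac{n_c}{m_c}\ \ge\ \sum_{c\in\Sigma}\frac1{m_c},$$

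contradicting (1).

*Step 4: conclusion.* Since $\theta=0$, each inclusion $\bar V\to\bar M$ extends to a morphism from $V$ to the corresponding affine open of $M$. This morphism is an isomorphism modulo $\epsilon$, so it is a closed immersion. Its ideal $J$ satisfies $J/\epsilon J=0$ because $V$ is flat over $A$. Hence $J=0$, and $M$ is covered by smooth $A$-schemes. ∎

**Extending the fibration.** Let $W=\operatorname{Div}(\mathcal U)\subset X\times_AM$. It is locally defined by one equation, and $X\times_AM$ is flat over $X$ by Proposition 4.1. By Proposition 3.2(2), the fibre of $W$ over a closed point $z\in X$ is the Cartier divisor $g^{-1}(f_0(z))\subset M_0$. So $W$ is flat over $X$, and it defines a morphism

$$h:X\to\operatorname{Hilb}(M/A),\qquad h|_{X_0}=\iota_g\circ f_0.$$

The target is an algebraic space whose closed fibre is the scheme $\operatorname{Hilb}(M_0)$, so it is a scheme.

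Regard $f_0$ as a continuous map on $|X|=|X_0|$. By Lemma 2.1, every germ of a function on $C_0$ is the restriction of a germ on $\operatorname{Hilb}(M/A)$. Pulling such germs back by $h$ shows that

$$f_{0*}\mathcal O_X\longrightarrow f_{0*}\mathcal O_{X_0}=\mathcal O_{C_0}\quad\text{is surjective.} \tag{4}$$

For a finite $A$-module $N$, put $\Phi(N)=f_{0*}(\mathcal O_X\otimes_AN)$. This functor is left exact, since $X$ is flat. The natural map $\Phi(A)\otimes_AN\to\Phi(N)$ is surjective for $N=k$ by (4), and hence for all $N$ by induction on length. It follows that $\Phi$ is exact. A free presentation of $N$ then gives $\Phi(N)=\Phi(A)\otimes_AN$.

Thus $\Phi(A)$ is a flat sheaf of $A$-algebras with $\Phi(A)\otimes_Ak=\mathcal O_{C_0}$. The ringed space $C=(|C_0|,\Phi(A))$ is a successive square-zero thickening of $C_0$ by coherent sheaves, so it is a scheme. It is a smooth proper lifting of $C_0$, and there is a tautological morphism $f:X\to C$ extending $f_0$. The construction commutes with passage to quotients of $A$. The morphism $f$ is flat by the fibrewise criterion. This proves Theorem B for Artinian $A$.

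For a general complete $A$, we obtain compatible morphisms $f_n:X_n\to C_n$ over the rings $A/\mathfrak m_A^{n+1}$. An ample line bundle on $C_0$ lifts compatibly to all $C_n$, because $H^2(C_0,\mathcal O)=0$. So the $C_n$ algebraize to a smooth projective curve $C/A$. Grothendieck's existence theorem, applied to the graphs of the $f_n$, gives $f:X\to C$. It is flat along the closed fibre, and hence everywhere by properness. ∎

## 5. Plurigenera over a DVR

**Theorem 5.1.** *The equality $(*)$ holds for every admissible pair $(X,B)$ over any DVR $R$.*

Extending the DVR changes neither side of $(*)$. So we may always assume that $R$ is complete with algebraically closed residue field. The subscripts $0$ and $\eta$ denote the special fibre and the geometric generic fibre. Put $L=K_{X/R}+B$.

Intersection numbers and Euler characteristics of line bundles on $X$ agree on the two fibres. After a finite extension of $R$, any given curve in $X_\eta$ extends to a relative effective divisor. Hence a $\mathbb Q$-line bundle that is nef, or numerically trivial, on $X_0$ has the same property on $X_\eta$.

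**Lemma 5.2.** *Let $G_0\subset X_0$ be a $(-1)$-curve with $L_0\cdot G_0\le0$, and let $\sigma:X\to Y$ be as in (F4). Then $(Y,\sigma_*B)$ is admissible. On each fibre it has the same sufficiently divisible log plurigenera as $(X,B)$.*

*Proof.* If $B_{i,0}=G_0$, then $B_{i,\eta}\cdot G_\eta=-1$, so $B_{i,\eta}=G_\eta$. If $B_{i,\eta}=G_\eta$, then $B_i=G$ by flatness. So for $B_i\ne G$, neither fibre of $B_i$ is contracted, and the geometric fibres of $\sigma_*B_i$ are the integral curves $\sigma_{t*}B_{i,t}$. This proves admissibility.

On each fibre,

$$L_t=\sigma_t^*(K_{Y_t}+\sigma_{t*}B_t)+aG_t,\qquad a=-L_0\cdot G_0\ge0.$$

This gives the statement on plurigenera. ∎

*Proof of Theorem 5.1.* If $\kappa(L_0)=-\infty$, the result follows from semicontinuity. Assume $\kappa(L_0)\ge0$. We use induction on the Picard number of $X_0$, so we are done whenever Lemma 5.2 applies. Throughout, $m$ is sufficiently divisible.

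**Reduction to the nef case.** Let $L_0=P+N$ be the Zariski decomposition, and let $B_0\wedge N$ be the coefficientwise minimum. By decreasing the $b_i$, choose an admissible boundary $\Theta\le B$ with $\Theta_0=B_0-B_0\wedge N$. Then $P\le K_{X_0}+\Theta_0\le L_0$. Together with semicontinuity, this gives

$$h^0(m(K_{X_\eta}+\Theta_\eta))\le h^0(mL_\eta)\le h^0(mL_0)=h^0(m(K_{X_0}+\Theta_0)).$$

It therefore suffices to treat $(X,\Theta)$, for which the negative part is $N-B_0\wedge N$. So we may assume that $B_0$ and $N$ have no common component.

If $N\ne0$, then $N^2<0$, so some component $G_0$ of $N$ has $L_0\cdot G_0=N\cdot G_0<0$. Since $B_0\cdot G_0\ge0$, we have $K_{X_0}\cdot G_0<0$. Also $G_0^2<0$. Hence $G_0$ is a $(-1)$-curve, and Lemma 5.2 applies.

We may therefore assume that $L_0$ is nef. Then $L_\eta$ is nef too, and both are semiample by (F2).

**Case 1: $\kappa(L_0)=0$.** Both $L_0$ and $L_\eta$ are semiample and numerically trivial. Both sides of $(*)$ equal 1.

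**Case 2: $\kappa(L_0)=2$.** Let $\varphi:X_0\to Z$ be the birational contraction defined by $L_0$. Let $T_0$ be the sum of the $\varphi$-exceptional curves having coefficient 1 in $B_0$. For each of these curves choose one $B_i$ lifting it, and let $T$ be the sum of the chosen $B_i$.

We have $-T_0\equiv_\varphi K_{X_0}+(B_0-T_0)$. The exceptional part of $B_0-T_0$ has coefficients in $[0,1)$, and its non-exceptional part is $\varphi$-nef. By (F3), $R^1\varphi_*\mathcal O(-T_0)=0$. Serre vanishing on $Z$ then gives $H^i(X_0,mL_0-T_0)=0$ for $i>0$. By semicontinuity the same holds on $X_\eta$. So for $t\in\{0,\eta\}$,

$$h^0(X_t,mL_t)=\chi(X_t,mL_t-T_t)+h^0(T_t,mL_t|_{T_t}).$$

The first term on the right does not depend on $t$. The curve $T_t$ is reduced, and $mL_t|_{T_t}$ is globally generated of degree zero on every component. It is therefore trivial, and the second term is the number of connected components of $T_t$. Two distinct components $B_{i,t}$ and $B_{j,t}$ of $T_t$ meet exactly when $B_{i,t}\cdot B_{j,t}>0$. So this number does not depend on $t$ either.

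**Case 3: $\kappa(L_0)=1$.** Let $f_0:X_0\to C_0$ be the fibration defined by $L_0$, so that $L_0\equiv dF$ with $d>0$. Since $K_{X_0}\cdot F=-B_0\cdot F\le0$, the general fibre has arithmetic genus 0 or 1.

If the genus is 0, then $X_0$ is an iterated blow-up of a $\mathbb P^1$-bundle over $C_0$, so $Rf_{0*}\mathcal O_{X_0}=\mathcal O_{C_0}$. Hence $H^i(X_0,mL_0)=0$ for $i>0$. Semicontinuity and the constancy of $\chi$ give $(*)$.

Suppose the genus is 1. Then $B_0$ is vertical. Lemma 5.2 applies to any vertical $(-1)$-curve, so we may assume that $f_0$ is relatively minimal. Now $B_0\equiv(d-\delta)F$, and Zariski's lemma gives

$$B_0=\sum_{c\in\Sigma}\beta_cE_c$$

for a finite set $\Sigma$ and rational numbers $\beta_c>0$. We have $\beta_c\le1$ because the coefficients of $B_0$ are at most 1. For $c\in\Sigma$, every component of $E_c$ is some $B_{i,0}$. So $E_c$ lifts to a sum of the $B_i$ with suitable multiplicities. Moreover,

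$$\delta+\sum_{c\in\Sigma}\frac1{m_c}\ \ge\ \delta+\sum_{c\in\Sigma}\frac{\beta_c}{m_c}=d>0.$$

By Theorem B, $f_0$ extends to a flat morphism $f:X\to C$, where $C/R$ is a smooth projective curve, say of genus $\gamma$.

Choose a section of $C/R$ through a point over which $f_0$ has integral fibre, and let $\widetilde F\subset X$ be its preimage. By semicontinuity, $h^0(\mathcal O_{\widetilde F_\eta})=1$. Hence the finite $\mathcal O_{C_\eta}$-algebra $f_{\eta*}\mathcal O_{X_\eta}$ has rank one. Since $C_\eta$ is normal, $f_\eta$ is a fibration.

The divisor $L-d\widetilde F$ is numerically trivial on $X_0$, hence on $X_\eta$. On each fibre $X_t$, the globally generated bundle $\mathcal O(mL_t)$ thus defines a morphism contracting all fibres of $f_t$. It is therefore the pullback of a line bundle of degree $md$ on $C_t$. For $md>2\gamma-2$, Riemann–Roch gives

$$h^0(X_0,mL_0)=md+1-\gamma=h^0(X_\eta,mL_\eta).\qquad∎$$

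**Proof of Corollary C.** By Lemma 5.2 we may assume that $X_0$ is minimal. As in Case 3, we obtain $f:X\to C$ such that $f_\eta$ is a fibration and $K_{X_\eta}\equiv\delta\widetilde F_\eta$. So $f_\eta$ is also a relatively minimal genus one fibration.

Suppose a fibre of $f_\eta$ has multiplicity $n$. After a finite extension of $R$, its components are defined over $K$ and it lies over a section $s$ of $C/R$. The divisor $f^*s$ is the closure of its generic fibre, so it is divisible by $n$. Its special fibre $F_{s(0)}$ is then divisible by $n$ too, and thus $n\mid\mu$.

By (F1), when $\mu\mid m$ the bundle $\omega_{X_t}^{m}$ is the pullback of a line bundle of degree $m\delta$ on $C_t$, for both $t=0$ and $t=\eta$. Riemann–Roch gives the formula. If $\chi(\mathcal O_{X_0})\ge0$, then (F1) gives $\delta\ge2\gamma-2$. Since $\delta>0$, we get $m\delta>2\gamma-2$ for all $m\geq 2$. ∎

**Remark 5.3.** With $B=0$, the equality $(*)$ also holds for flat proper families whose geometric fibres are connected normal surfaces with at worst rational double points. After extending $R$, such a family has a simultaneous resolution which is a smooth proper algebraic space [Ar2]. Resolving rational double points does not change plurigenera, so Theorem 5.1 applies.

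## 6. Proof of Theorem A

Any two points of $S$ are joined by a finite chain of specializations and generizations, and each specialization is realized by a morphism from the spectrum of a DVR. By Theorem 5.1, any two given fibres have equal $h^0(mL_s)$ for sufficiently divisible $m$. In particular, $\kappa(L_s)$ is constant. If it is $-\infty$, all the spaces of sections in positive degree vanish and the theorem is clear. Assume $\kappa(L_s)\geq0$. It remains to choose $m_0$ uniformly.

**Claim.** *For every integral closed subscheme $Z\subset S$ there is a dominant morphism of finite type $U\to Z$, with $U$ integral and affine, and an integer $m_U>0$ with the following property. For every positive multiple $m$ of $m_U$, the number $h^0(X_u,mL_u)$ is independent of $u\in U$, and each ring $\bigoplus_jH^0(X_u,jmL_u)$ is generated in degree one.*

To prove this, take the Zariski decomposition $P+N$ of $L$ on the geometric generic fibre over $Z$. By (F2), there are $m_1>0$, with $m_1P$, $m_1N$ and all $m_1b_i$ integral, and a morphism $\varphi$ to $\mathbb P^r$ with $\varphi^*\mathcal O(1)=\mathcal O(m_1P)$. Spread these data out over some $U$, so that $X_U$ is projective and the components of $N$ are relative Cartier divisors with geometrically integral fibres. Intersection numbers are constant, so $P_u+N_u$ is the Zariski decomposition on every geometric fibre. We may thus replace $L$ by $P$.

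Shrink $U$ so that all $R^i\varphi_*\mathcal O_{X_U}$ are flat over $U$. For $j\gg0$, Serre vanishing gives

$$H^i(X_U,jm_1P)=H^0\big(\mathbb P^r_U,(R^i\varphi_*\mathcal O_{X_U})(j)\big),$$

and these modules are locally free for all $i$. Their formation therefore commutes with base change, so $h^0(X_u,jm_1P_u)$ is constant. The algebra $\bigoplus_jH^0(X_U,jm_1P)$ is finitely generated, so its sufficiently divisible Veronese subalgebras are generated in degree one. This proves the claim.

By Chevalley's theorem and Noetherian induction, the images of finitely many such $U$ cover $S$. Choose one point in each image. Take $m_0$ divisible by all the $m_U$, and such that the chosen fibres have equal $h^0(mL_s)$ for all multiples $m$ of $m_0$. This proves (1).

If $S$ is reduced, Grauert's theorem gives local freeness and base change. Generation in degree one holds on every fibre by the claim, and hence over $S$ by Nakayama's lemma. This proves (2).

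Finally, let $(X,B)$ be proper and log smooth over $S$, with coefficients in $[0,1]$. The Stein factorizations of $X$ and of the components of $B$ are finite étale over $S$. They split over a connected finite étale cover $S'\to S$. Each connected component of $X_{S'}$, with its boundary, is then an admissible pair. Both conclusions hold over $S'$ and descend to $S$. ∎

## 7. Sharpness

**The boundary and the dimension.** The examples of [B1] show that Theorem A fails if the $B_i$ may have non-reduced fibres. The example of [B2] shows that it fails in relative dimension three, even with $B=0$.

**The inequality (1).** Let $E$ be an elliptic curve over a complete DVR with algebraically closed residue field. Let $\mathcal N$ be a line bundle on $E$ that is trivial on the special fibre and nontrivial on the generic fibre, and put $X=\mathbb P_E(\mathcal O\oplus\mathcal N)$. The fibration $X_0=E_0\times\mathbb P^1\to\mathbb P^1$ has $\delta=-2$. Two of its fibres lift, namely the sections given by the two summands. So the left side of (1) is 0. The fibration does not extend: otherwise $X_\eta\to E_\eta$ would have three disjoint sections, forcing $\mathcal N_\eta$ to be trivial.

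**The divisibility in Corollary C.** The following example is of the type studied in [KU]. Let $R=W(\overline{\mathbb F}_p)[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. Put $\lambda=\zeta-1$ and $r=2p+2$. By the deformation of Artin–Schreier covers to Kummer covers [SOS], the equation

$$\frac{(1+\lambda y)^p-1}{\lambda^p}=x^{r-1}$$

defines a $\mathbb Z/p$-cover $D\to\mathbb P^1_R$ with $D$ smooth and projective over $R$. The geometric generic cover has $r$ tame branch points. The special cover $y^p-y=x^{r-1}$ has one branch point, with different exponent $r(p-1)$.

Let $E/R$ be the canonical lift of an ordinary elliptic curve. It contains the constant group $\mathbb Z/p$, which acts by translations. Then $X=(E\times_R D)/(\mathbb Z/p)$ is smooth and projective over $R$, and $H^0(X_t,mK_{X_t})=H^0(D_t,mK_{D_t})^{\mathbb Z/p}$.

An invariant $m$-differential on $D_t$ is the pullback of a rational $m$-differential on $\mathbb P^1$. It is regular over a branch point with different exponent $e$ exactly when the latter has a pole of order at most $\lfloor me/p\rfloor$. Hence

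$$P_m(X_k)=1-2m+\Big\lfloor\frac{rm(p-1)}p\Big\rfloor,\qquad P_m(X_K)=\max\Big\{0,\ 1-2m+r\Big\lfloor\frac{m(p-1)}p\Big\rfloor\Big\}.$$

Here $\kappa=1$ and $\mu=p$. Since $r>p$ and $P_m(X_k)>0$, the two numbers agree **if and only if** $p\mid m$. So "sufficiently divisible" cannot be replaced by "sufficiently large", and no single $m_0$ works in all characteristics.
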